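\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Ac{\mathcal{A}}
\def\Dc{\mathcal{D}}
\def\Lc{\mathcal{L}}
\def\Wc{\mathcal{W}}
\def\D{\mathbf{D}}
\def\one{\mathbf{1}_d}
\def\ybf{\mathbf{y}}
\def\cbf{\mathbf{c}}
\def\Ut{\widetilde U}
\def\eps{\epsilon}
\def\T{{\rm T}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{Multidimensional asymptotics for small transaction costs:\\ a proof by subsolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
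\maketitle

\begin{abstract}
We give a short proof of the first order expansion of Possama\"i, Soner and Touzi for the consumption-investment problem with several risky assets and small proportional transaction costs. The ergodic constant is defined as a supremum over smooth subsolutions of the first corrector equation, and both halves of the convergence are deduced from this formula. In one half, the value function itself produces a subsolution. In the other, a nearly optimal subsolution serves as a test function. No corrector enters the convergence proof, and the assumption of regular dependence of the corrector on the state variables is removed.
\end{abstract}

\section{Introduction}

Optimal consumption and investment under proportional transaction costs has been studied since the work of Magill \& Constantinides \cite{mc}, Davis \& Norman \cite{dn} and Shreve \& Soner \cite{ss}. The book of Kabanov \& Safarian \cite{ks} treats markets with many assets. Explicit solutions are rare, and it is natural to expand the value function around its frictionless limit. With one stock, costs of size $\eps^3$ lead to a loss of order $\eps^2$ \cite{ss,js}. Soner \& Touzi \cite{st} identified the coefficient of $\eps^2$ by homogenization, through a pair of corrector equations, and Possama\"i, Soner \& Touzi \cite{pst} proved the expansion for any number of stocks.

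The proof in \cite{pst} inserts the solution of the first corrector equation into the test functions. In several dimensions this solution is not explicit. One therefore has to establish its convexity and $C^{1,1}$ regularity, to study the region where its gradient constraints are slack, and to assume that it depends smoothly on prices and wealth. Test functions built from correctors are also the basis of the later expansions in \cite{ams,bce,bms,pr}.

Here we use only subsolutions of the first corrector equation, which can be smoothed by convolution. We define the ergodic constant $a$ as the supremum of the constants for which a smooth subsolution exists. To bound the loss from above, we maximize the difference between the normalized loss and a test function $\phi$ over the slow variables only. After rescaling, this partial maximum converges to a subsolution whose constant is $\Ac\phi$, where $\Ac$ is the operator of the second corrector equation. Thus $\Ac\phi\le a$ by the definition of $a$. To bound the loss from below, we test with a nearly optimal subsolution, bent so that it tends to $-\infty$. The only compactness estimate comes from a single trade. A short separate argument shows that $a$ is the eigenvalue of \cite{pst}.

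The ansatz and the formal calculation behind Lemma \ref{l.rem} are from \cite{st}. As in \cite{st,pst}, we use the relaxed limits of Barles \& Perthame \cite{bp}, and our lower bound is an instance of the perturbed test function method of Evans \cite{ev}. The formula for $a$ is due to Hynd \cite[Theorem 1.4]{hy} in the case of the Laplacian with gradients in the unit ball, and our existence proof is a shortened form of the vanishing discount argument of \cite{hy,pst}. Subsolutions are a familiar substitute for correctors in the homogenization of convex equations; see Lions \& Souganidis \cite{ls}, Armstrong \& Souganidis \cite{as} and, for a noncompact fast variable, Nguyen \& Siconolfi \cite{ns}. Cai, Rosenbaum \& Tankov \cite{crt} obtain lower bounds for tracking problems from the dual side, by occupation measures. We have not found the partial maximization of Subsection \ref{s.sub} in the literature on transaction costs.

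Section \ref{s.setting} describes the model and Section \ref{s.main} states the results. Convergence is proved in Section \ref{s.conv}, and the first corrector equation is treated in Section \ref{s.cell}. We take as known the dynamic programming equation, basic viscosity theory \cite{cil}, and one fact on linear inequalities recalled in Section \ref{s.cell}. No result proved in \cite{pst} is used.

\medskip
\noindent{\bf Notations:} We write $\one=(1,\dots,1)\in\R^d$, $\Dc=(0,\infty)^{d+1}$, and $p=(s,z)$ for a point of $\Dc$. For $q\in\R^d$ we set $q_0=0$. The support function of a set $\Gamma\subset\R^d$ is $\delta_\Gamma(\xi)=\sup_{q\in\Gamma}q\cdot\xi$. Subsolutions and supersolutions are understood in the viscosity sense.

\section{The general setting}\label{s.setting}

\subsection{Consumption and investment under proportional transaction costs}

The model is that of \cite{pst}. Cash, which is asset $0$, earns interest at the rate $r(S_t)\ge0$, and the $d$ stock prices follow $dS_t=\diag[S_t](\mu(S_t)dt+\sigma(S_t)dW_t)$. The coefficients $r,\mu,\sigma$ are bounded and Lipschitz, and $(\sigma\sigma^\T)^{-1}$ is bounded.

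A transfer from asset $i$ to asset $j\ne i$ is charged at the rate $\eps^3\lambda^{i,j}$, and is prohibited if $\lambda^{i,j}=\infty$. Let $E$ be the set of pairs $i\neq j$ with $\lambda^{i,j}<\infty$, and set
$$
C:=\{q\in\R^d:\ q_i-q_j\le\lambda^{i,j}\ \text{ for all }(i,j)\in E\}.
$$
As in \cite[Sections 3.1 and 6]{pst}, $C$ is bounded and contains $0$ in its interior. Equivalently, any asset can be converted into any other by a chain of permitted transfers, and $\lambda^{i,j}>0$ on $E$. Zero costs are covered by Remark \ref{r.zero}.

The investor chooses an adapted consumption rate $c\ge0$ and adapted, nondecreasing, c\`adl\`ag cumulative transfers $L=(L^{i,j})$, with $L_{0^-}=0$ and $L^{i,j}=0$ for $(i,j)\notin E$. The amounts held in cash and in stocks satisfy
$$
dX_t=(rX_t-c_t)dt+\mathbf R^0(dL_t),\qquad
dY^i_t=Y^i_t\frac{dS^i_t}{S^i_t}+\mathbf R^i(dL_t),
$$
where $\mathbf R^i(\ell):=\sum_j\big(\ell^{j,i}-(1+\eps^3\lambda^{i,j})\ell^{i,j}\big)$. They must stay in the solvency region $K_\eps$, which consists of the positions that can be moved into $\R_+^{1+d}$ by transfers. Given $\beta>0$ and an increasing, strictly concave $U\in C^2(0,\infty)$, the value function is
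$$
v^\eps(s,x,y):=\sup_{(c,L)}\E\int_0^\infty e^{-\beta t}U(c_t)\,dt,
\qquad (S_0,X_{0^-},Y_{0^-})=(s,x,y).
$$
We always write $z=x+y\cdot\one$ for the total wealth, and $v(s,z)$ for the Merton value function, which corresponds to $\eps=0$.

Two properties follow directly from the definition. First, $v^\eps(s,x,y)\le v(s,z)$, since a frictionless investor can copy the stock positions and the consumption and save the fees. Second, there is a constant $\Lambda$ such that, for $\eps\le1$ and $(x',y')\in K_\eps$,
\begin{equation}\label{e.trade}
z'\le z-\Lambda\eps^3|y-y'|\quad\Longrightarrow\quad
(x,y)\in K_\eps\ \text{ and }\ v^\eps(s,x,y)\ge v^\eps(s,x',y').
\end{equation}
Indeed, changing one holding by an amount $t$ against cash, along a chain of permitted transfers, costs $O(\eps^3|t|)$. So one initial trade leads from $(x,y)$ to a position $(x'',y')$ with $x''\ge x'$, and the surplus cash can be left in the bank. Taking $(x',y')=0$, we see that positions with $z>\Lambda\eps^3|y|$ are interior to $K_\eps$.

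\subsection{Dynamic programming equation}

Let $\Ut(\tilde c):=\sup_{c>0}\{U(c)-c\tilde c\}$, and let $\Lc$ be the generator of $(S,X,Y)$ in the absence of consumption and transfers:
$$
\Lc=rx\,\partial_x+\sum_{i=1}^d\mu^i(s^i\partial_{s^i}+y^i\partial_{y^i})
+\frac12\sum_{i,j=1}^d(\sigma\sigma^\T)^{i,j}
\big(s^is^j\partial_{s^is^j}+2s^iy^j\partial_{s^iy^j}+y^iy^j\partial_{y^iy^j}\big).
$$
Write $\partial_0=\partial_x$ and $\partial_i=\partial_{y^i}$. As in \cite{pst}, $v^\eps$ is taken to be locally bounded. It is then a viscosity solution of
\begin{equation}\label{e.dpe}
\min\Big\{\beta v^\eps-\Lc v^\eps-\Ut(v^\eps_x)\ ,\
\min_{(i,j)\in E}\big[(1+\eps^3\lambda^{i,j})\partial_iv^\eps-\partial_jv^\eps\big]\Big\}=0
\end{equation}
in $(0,\infty)^d\times\operatorname{int}K_\eps$; see \cite{ks} and \cite[Section 2]{st}.

On functions of $(s,z)$, the operator $\Lc$ acts as
$$
\Lc^yg:=\Lc^0g+\big(rz+y\cdot(\mu-r\one)\big)g_z+\sigma\sigma^\T y\cdot\D_{sz}g+\tfrac12|\sigma^\T y|^2g_{zz},
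$$
where $\Lc^0$ is the generator of $S$ and $\D_{sz}g=(s^ig_{s^iz})_{i\le d}$. The Merton equation reads
\begin{equation}\label{e.merton}
\beta v-\Ut(v_z)=\max_{y\in\R^d}\Lc^yv .
\end{equation}
The maximizer is the Merton portfolio $\ybf(p)$, and the Merton consumption rate is $\cbf(p)=(U')^{-1}(v_z)=-\Ut'(v_z)$.

\subsection{The corrector equations}

With $\ybf_s$ the Jacobian matrix $(\partial\ybf^i/\partial s^j)$, set
$$
\alpha^y(p):=\big[(I_d-\ybf_z\one^\T)\diag[y]-\ybf_s\diag[s]\big]\sigma,\qquad
\alpha:=\alpha^{\ybf},\qquad
f(p,\xi):=-\tfrac12v_{zz}|\sigma^\T\xi|^2.
$$
For a function $w$ of $\xi\in\R^d$ and a vector $q\in\R^d$, define
$$
F[w](p,\xi):=f(p,\xi)+\tfrac12\Tr\big[\alpha\alpha^\T(p)D^2w(\xi)\big],\qquad
H(p,q):=\max_{(i,j)\in E}\{q_i-q_j-\lambda^{i,j}v_z(p)\}.
$$
Thus $H(p,q)\le0$ exactly when $q\in\Gamma(p):=v_z(p)C$. For fixed $p$, the \emph{first corrector equation} with constant $\nu\in\R$ is
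\begin{equation}\label{e.cell}
\max\big\{\nu-F[w](p,\xi)\ ,\ H(p,Dw(\xi))\big\}=0,\qquad\xi\in\R^d.
\end{equation}
In \cite{pst}, the eigenvalue $a(p)$ is the constant for which \eqref{e.cell} has a solution with $w/\delta_{\Gamma(p)}\to1$ at infinity.\footnote{This is the equation of \cite[Section 2.3]{pst} before its normalization by the risk tolerance. We write $\sigma^\T\xi$, as in \cite{st}, where \cite{pst} prints $\sigma\xi$. Lemma \ref{l.rem} confirms this form and the signs.} The \emph{second corrector equation} is
\begin{equation}\label{e.second}
\Ac u:=\beta u-\Lc^{\ybf}u+\cbf\,u_z=a\qquad\text{in }\Dc.
\end{equation}

\section{The main results}\label{s.main}

\subsection{Assumptions}

\begin{Assumption}[Smoothness]\label{a.smooth}
The functions $v$ and $\ybf$ are $C^2$ in $\Dc$, $v$ solves \eqref{e.merton}, $v_z>0$, $v_{zz}<0$, and $v_z$ takes its values in the range of $U'$.
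\end{Assumption}

The last two conditions are implicit in \cite{pst}, where they are needed to define $\ybf$, $\cbf$ and the risk tolerance $-v_z/v_{zz}$. Assumption \ref{a.smooth} is in force from now on. The normalized loss is
$$
\bar u^\eps(s,x,y):=\frac{v(s,z)-v^\eps(s,x,y)}{\eps^2}\ \ge0.
$$

\begin{Assumption}[Local bound]\label{a.bound}
For each $(s,x,y)$ with $(s,z)\in\Dc$, there is a finite $b(s,x,y)$ such that $\bar u^\eps\le b(s,x,y)$ on a fixed neighborhood of this point for all small $\eps$.
\end{Assumption}

Set $B(p):=b(s,z-\ybf(p)\cdot\one,\ybf(p))$.

\begin{Assumption}[Second corrector equation: comparison]\label{a.comp}
If $u_1$ is an upper semicontinuous subsolution and $u_2$ a lower semicontinuous supersolution of \eqref{e.second}, with $|u_1|,|u_2|\le B$, then $u_1\le u_2$.
\end{Assumption}

\subsection{The first corrector equation}

Let $\Wc(p)$ be the set of all $w\in C^2(\R^d)$ with $Dw\in\Gamma(p)$ and $D^2w$ bounded. We \emph{define}
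\begin{equation}\label{e.a}
a(p):=\sup_{w\in\Wc(p)}\ \inf_{\xi\in\R^d}F[w](p,\xi).
\end{equation}
The convergence proof uses the first corrector equation only through the following lemma.

\begin{Lemma}\label{l.key}
Fix $p\in\Dc$.

{\rm(i)} If \eqref{e.cell} has a continuous subsolution, then $\nu\le a(p)$.

{\rm(ii)} If $\nu<a(p)$, there are $w\in\Wc(p)$ and $\kappa,N>0$ such that, for all $\xi\in\R^d$,
$$
F[w](p,\xi)\ge\nu,\qquad H(p,Dw(\xi))\le-\kappa,\qquad w(\xi)\le N-\kappa|\xi|.
$$
\end{Lemma}

The next result shows that \eqref{e.a} agrees with the definition in \cite{pst}.

\begin{Theorem}[First corrector equation: wellposedness]\label{t.cell}
For each $p\in\Dc$, the number $a(p)$ is finite, and it is the only $\nu$ for which \eqref{e.cell} has a continuous solution bounded from below. For $\nu=a(p)$ there is a Lipschitz solution $w$ with $w(0)=0$ and $w-\delta_{\Gamma(p)}$ bounded.
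\end{Theorem}

Both statements are proved in Section \ref{s.cell}. The finer properties of the corrector studied in \cite{pst} are not needed, and we do not reprove them.

\subsection{The first order expansion}

\begin{Theorem}\label{t.main}
Under Assumptions \ref{a.smooth}, \ref{a.bound} and \ref{a.comp}, equation \eqref{e.second} has a unique continuous viscosity solution $u$ with $|u|\le B$. As $\eps\to0$, $\bar u^\eps(s,x,y)\to u(s,z)$ locally uniformly on $\{(s,x,y):(s,z)\in\Dc\}$.
\end{Theorem}

This contains the main theorem of \cite[Section 3.3]{pst}. That theorem also assumes the regular dependence of the corrector and of the no-transaction set on $(s,z)$, sign and size conditions on $\ybf_z$, and the uniform ellipticity of $\alpha\alpha^\T$. None of these is required here.

\begin{proof}
In Section \ref{s.conv} we define semi-limits with $0\le u_*\le u^*\le B$, and show that $u^*$ is a subsolution and $u_*$ a supersolution of \eqref{e.second}. Assumption \ref{a.comp} gives $u^*=u_*=:u$, as well as the uniqueness. If $\eps_n\to0$ and $(s_n,x_n,y_n)\to(s,x,y)$ with $(s,z)\in\Dc$, then \eqref{e.squeeze} below applies with $\xi_n=(y_n-\ybf(s_n,z_n))/\eps_n$ and yields $\bar u^{\eps_n}(s_n,x_n,y_n)\to u(s,z)$. As $u$ is continuous, this is locally uniform convergence.
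\end{proof}

\section{Convergence}\label{s.conv}

We use the coordinates $p=(s,z)$ and $\xi=(y-\ybf(p))/\eps$, which define a $C^2$ change of variables for each $\eps$. We denote by $u^\eps(p,\xi)$ the function $\bar u^\eps$ in these coordinates, and set
$$
u^*(p):=\limsup_{\eps\to0,\ p'\to p}u^\eps(p',0),\qquad
u_*(p):=\liminf_{\eps\to0,\ p'\to p}u^\eps(p',0).
$$
These functions are upper and lower semicontinuous, respectively, and $0\le u_*\le u^*\le B$ by Assumption \ref{a.bound}.

\subsection{A first estimate}

\begin{Lemma}\label{l.trade}
Let $P\subset\Dc$ be compact. There is a constant $N_P$ such that, for small $\eps$, $p=(s,z)\in P$ and $|\xi|,|\xi'|<\eps^{-3}$, the position with coordinates $(p,\xi)$ is interior to $K_\eps$, and
\begin{equation}\label{e.lip}
u^\eps(p,\xi)\le u^\eps(p',\xi')+N_P\,\eps^2|\xi-\xi'|,
\qquad\text{where }\ p':=\big(s,\,z-2\Lambda\eps^4|\xi-\xi'|\big).
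\end{equation}
\end{Lemma}

\begin{proof}
Let $y=\ybf(p)+\eps\xi$ and $y'=\ybf(p')+\eps\xi'$. Since $|p-p'|=O(\eps)$ and $y,y'=O(\eps^{-2})$, both positions are interior to $K_\eps$. As $\ybf$ is locally Lipschitz, $|y-y'|\le2\eps|\xi-\xi'|$ for small $\eps$. By \eqref{e.trade}, $v^\eps$ is then at least as large at the first position as at the second. Hence $u^\eps(p,\xi)-u^\eps(p',\xi')\le\eps^{-2}(v(p)-v(p'))$, and $v$ is locally Lipschitz.
\end{proof}

As a consequence, whenever $\eps_n\to0$, $p_n\to p\in\Dc$ and $\eps_n^2\xi_n\to0$,
\begin{equation}\label{e.squeeze}
u_*(p)\le\liminf_nu^{\eps_n}(p_n,\xi_n)\le\limsup_nu^{\eps_n}(p_n,\xi_n)\le u^*(p).
\end{equation}
For the last inequality, apply \eqref{e.lip} at $(p_n,\xi_n)$ with $\xi'=0$. For the first, apply it at $\big((s_n,z_n+2\Lambda\eps_n^4|\xi_n|),0\big)$ with $\xi'=\xi_n$.

We do not assume that $v^\eps$ is continuous. Following the usual convention for \eqref{e.dpe}, $u^\eps$ stands for its upper semicontinuous envelope when we consider maxima, and for its lower semicontinuous envelope when we consider minima. Both envelopes satisfy \eqref{e.lip}, which compares $u^\eps$ with a translate of itself, and both satisfy \eqref{e.squeeze}. In particular, the upper envelope has the same $u^*$ and the lower envelope has the same $u_*$.

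\subsection{Remainder estimate}

\begin{Lemma}\label{l.rem}
Let $P\subset\Dc$ be compact, $\phi\in C^2(\Dc)$, and $w\in C^2(\R^d)$ with $Dw$ and $D^2w$ bounded. Put
$$
G^\eps(p,\xi):=\Ac\phi(p)+\beta\big(u^\eps(p,\xi)-\phi(p)\big)-F[w](p,\xi).
$$
There are numbers $\omega_\eps\to0$ such that the following holds for small $\eps$, $p\in P$ and $|\xi|<\eps^{-3}$.

{\rm(i)} If $u^\eps-\phi-\eps^2w$ has a local maximum at $(p,\xi)$, then
$$
G^\eps(p,\xi)\le\omega_\eps(1+|\xi|^2)\quad\text{and}\quad H(p,Dw(\xi))\le\omega_\eps .
$$

{\rm(ii)} If $u^\eps-\phi-\eps^2w$ has a local minimum at $(p,\xi)$, then
$$
G^\eps(p,\xi)\ge-\omega_\eps(1+|\xi|^2)\quad\text{or}\quad H(p,Dw(\xi))\ge-\omega_\eps .
$$
\end{Lemma}

\begin{proof}
Let $\Psi:=v(p)-\eps^2\phi(p)-\eps^4w(\xi)$, regarded as a function of $(s,x,y)$. Then $v^\eps-\Psi$ has a local minimum in case (i) and a local maximum in case (ii). We evaluate the terms of \eqref{e.dpe} on $\Psi$. All error terms are uniform in $p\in P$ and $\xi\in\R^d$.

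We have $\Psi_x=v_z-\eps^2\phi_z+\eps^3\ybf_z\cdot Dw$ and $\partial_i\Psi=\Psi_x-\eps^3(Dw)_i$. Therefore
\begin{equation}\label{e.grad}
\min_{(i,j)\in E}\big[(1+\eps^3\lambda^{i,j})\partial_i\Psi-\partial_j\Psi\big]=-\eps^3\big(H(p,Dw)+O(\eps^2)\big).
\end{equation}
Next, the following four identities hold:
\begin{align*}
\beta v-\Lc v-\Ut(v_z)&=\eps^2f(p,\xi),\\
\Ut(\Psi_x)-\Ut(v_z)&=\eps^2\cbf\,\phi_z+o(\eps^2),\\
\Lc\phi&=\Lc^{\ybf}\phi+O\big(\eps(1+|\xi|^2)\big),\\
\eps^2\Lc[w(\xi)]&=\tfrac12\Tr[\alpha\alpha^\T D^2w]+O\big(\eps(1+|\xi|^2)\big).
\end{align*}
The first is \eqref{e.merton}, because $y\mapsto\Lc^yv$ is quadratic, with Hessian $v_{zz}\sigma\sigma^\T$ and maximum at $\ybf$. The second holds because $\Ut$ is $C^1$ on the range of $U'$, an open interval. The third holds because $\Lc^y\phi$ is quadratic in $y=\ybf+\eps\xi$. For the fourth, the chain rule gives
$$
\eps^2\Lc[w(\xi)]=\eps\,Dw\cdot\big(\diag[y]\mu-\Lc^y\ybf\big)+\tfrac12\Tr\big[\alpha^y(\alpha^y)^\T D^2w\big],
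$$
where $\diag[y]\mu-\Lc^y\ybf=O(1+\eps^2|\xi|^2)$ and $\alpha^y=\alpha+O(\eps|\xi|)$. Combining the four identities with $v^\eps=v-\eps^2u^\eps$, we obtain
\begin{equation}\label{e.ell}
\beta v^\eps-\Lc\Psi-\Ut(\Psi_x)=-\eps^2\big(G^\eps+o(1)(1+|\xi|^2)\big).
\end{equation}
By \eqref{e.dpe}, the left sides of \eqref{e.grad} and \eqref{e.ell} are both nonnegative in case (i), and one of them is nonpositive in case (ii).
\end{proof}

\subsection{Viscosity subsolution property}\label{s.sub}

\begin{Proposition}\label{p.sub}
The function $u^*$ is a subsolution of \eqref{e.second}.
\end{Proposition}

\begin{proof}
Let $\phi\in C^2(\Dc)$, and let $P\subset\Dc$ be a closed ball centered at $p_0$ such that $u^*(p_0)=\phi(p_0)$ and $u^*<\phi$ on $P\setminus\{p_0\}$. Choose $\eps_n\to0$ and $p_n\to p_0$ with $u^{\eps_n}(p_n,0)\to u^*(p_0)$, and define
$$
M_n(\xi):=\max_{p\in P}\big\{u^{\eps_n}(p,\xi)-\phi(p)\big\},\qquad
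W_n(\xi):=\frac{M_n(\xi)-M_n(0)}{\eps_n^2}.
$$
We show that a limit of $W_n$ is a subsolution of \eqref{e.cell} at $p_0$ with $\nu=\Ac\phi(p_0)$. Lemma \ref{l.key}(i) then gives the required inequality $\Ac\phi(p_0)\le a(p_0)$.

\medskip
{\bf Step 1:} Let $(\xi_n)$ be bounded and let $\hat p_n$ attain $M_n(\xi_n)$. Applying \eqref{e.lip} at $(p_n,0)$ with $\xi'=\xi_n$, we get $\liminf M_n(\xi_n)\ge0$. By \eqref{e.squeeze}, every cluster point $\hat p$ of $(\hat p_n)$ then satisfies $(u^*-\phi)(\hat p)\ge0$. Hence, using \eqref{e.squeeze} once more,
\begin{equation}\label{e.loc}
\hat p_n\to p_0\qquad\text{and}\qquad u^{\eps_n}(\hat p_n,\xi_n)-\phi(\hat p_n)\to0.
\end{equation}

{\bf Step 2:} Fix $R>0$, and let $|\xi|,|\xi'|\le R$. Since Step 1 applies to every bounded sequence, the maximizers $\hat p$ for $M_n(\xi)$ tend to $p_0$ uniformly in $\xi$. For large $n$, the shifted point $\hat p'$ of \eqref{e.lip} therefore lies in $P$. As $|\phi(\hat p)-\phi(\hat p')|=O(\eps_n^4|\xi-\xi'|)$, we find that for large $n$
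$$
M_n(\xi)\le M_n(\xi')+(N_P+1)\,\eps_n^2|\xi-\xi'|.
$$
So $W_n$ is eventually $(N_P+1)$-Lipschitz on each ball, and $W_n(0)=0$. Along a subsequence, $W_n$ converges locally uniformly to a Lipschitz function $W$ on $\R^d$.

\medskip
{\bf Step 3:} Suppose that $W-w$ has a strict local maximum at $\xi_0$, where $w\in C^2(\R^d)$. Modifying $w$ away from $\xi_0$, we may assume that $Dw$ and $D^2w$ are bounded. Then $W_n-w$ has a local maximum at some $\xi_n\to\xi_0$. Let $\hat p_n$ attain $M_n(\xi_n)$. For $p\in P$ and $\xi$ near $\xi_n$,
$$
u^{\eps_n}(p,\xi)-\phi(p)-\eps_n^2w(\xi)\le M_n(\xi)-\eps_n^2w(\xi)\le M_n(\xi_n)-\eps_n^2w(\xi_n),
$$
with equality at $(\hat p_n,\xi_n)$. By \eqref{e.loc}, $\hat p_n$ is interior to $P$ for large $n$, so Lemma \ref{l.rem}(i) applies. Passing to the limit with \eqref{e.loc}, we obtain
$$
\Ac\phi(p_0)-F[w](p_0,\xi_0)\le0\qquad\text{and}\qquad H(p_0,Dw(\xi_0))\le0 .
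$$
This is the subsolution property of $W$.
\end{proof}

\subsection{Viscosity supersolution property}

\begin{Proposition}\label{p.super}
The function $u_*$ is a supersolution of \eqref{e.second}.
\end{Proposition}

\begin{proof}
Let $\phi\in C^2(\Dc)$ be such that $u_*-\phi$ has a local minimum, equal to $0$, at $p_0$. Fix $\nu<a(p_0)$, and let $w,\kappa,N$ be given by Lemma \ref{l.key}(ii) at $p_0$. It suffices to prove that $\Ac\phi(p_0)\ge\nu$.

\medskip
{\bf Step 1:} Choose a closed ball $P\subset\Dc$ centered at $p_0$, so small that $u_*\ge\phi$ on $P$ and
\begin{equation}\label{e.slack}
H(p,Dw(\xi))\le-\kappa/2\qquad\text{for all }p\in P,\ \xi\in\R^d.
\end{equation}
Subtract from $\phi$ a large multiple of $|p-p_0|^4$. This leaves $\Ac\phi(p_0)$ unchanged, and ensures that $\phi\le-1$ on $\partial P$ and $u_*>\phi$ on $P\setminus\{p_0\}$. Choose $\eps_n\to0$ and $p_n\to p_0$ with $u^{\eps_n}(p_n,0)\to u_*(p_0)$, and consider
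$$
I_n(p,\xi):=u^{\eps_n}(p,\xi)-\phi(p)-\eps_n^2w(\xi)\qquad\text{on }Q_n:=P\times\{|\xi|\le\eps_n^{-5/2}\}.
$$
Since $u^{\eps_n}\ge0$, we have $I_n\ge-\phi(p)-N\eps_n^2+\kappa\eps_n^2|\xi|$. Thus $I_n\ge1/2$ on $\partial Q_n$ for large $n$, whereas $I_n(p_n,0)\to0$. So $I_n$ attains its minimum at an interior point $(\hat p_n,\xi_n)$, and
\begin{equation}\label{e.below}
u^{\eps_n}(\hat p_n,\xi_n)-\phi(\hat p_n)\le I_n(p_n,0)+N\eps_n^2\longrightarrow0 .
\end{equation}

{\bf Step 2:} By \eqref{e.slack}, the first alternative of Lemma \ref{l.rem}(ii) holds for large $n$. Together with \eqref{e.below}, it gives
\begin{equation}\label{e.last}
F[w](\hat p_n,\xi_n)\le\Ac\phi(\hat p_n)+o(1)(1+|\xi_n|^2).
\end{equation}
On $P$, $f(p,\xi)$ is bounded below by a positive multiple of $|\xi|^2$, and $D^2w$ is bounded. Hence \eqref{e.last} forces $(\xi_n)$ to be bounded. Along a subsequence, $(\hat p_n,\xi_n)\to(\hat p,\xi_0)$. By \eqref{e.squeeze} and \eqref{e.below}, $(u_*-\phi)(\hat p)\le0$, so $\hat p=p_0$. The limit of \eqref{e.last} is then $\Ac\phi(p_0)\ge F[w](p_0,\xi_0)\ge\nu$.
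\end{proof}

\begin{Remark}[Zero costs]\label{r.zero}
The model of \cite{pst} is introduced with $\lambda^{i,j}\ge0$, although its proofs use $0\in\operatorname{int}C$. Theorem \ref{t.main} remains true, with $a$ given by \eqref{e.a}, whenever the bounded set $C$ has some interior point $k$. To see this, measure the $i$-th holding as $(1-\eps^3k_i)y^i$. This gives a problem of the same form with costs $\lambda^{i,j}-k_i+k_j+O(\eps^3)$, whose limits are positive. The term $O(\eps^3)$ affects neither \eqref{e.trade} nor \eqref{e.grad}, so this section applies to the new problem. Locally, the change of units moves $(x,y)$ by $O(\eps^3)$ and changes $\bar u^\eps$ by $O(\eps)$, so the limits are the same. It also translates $C$ by $-k$, which does not change \eqref{e.a}.

If $C$ has empty interior, then $H\ge0$ everywhere, every subsolution of \eqref{e.cell} is a solution, and that equation determines no eigenvalue.
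\end{Remark}

\section{Wellposedness of the first corrector equation}\label{s.cell}

In this section $p$ is fixed and omitted from the notation. We set $m:=\max_{q\in\Gamma}|q|$. We use the following classical fact, a special case of Ishii's theorem \cite{is}. \emph{Let $A$ be a constant nonnegative definite matrix, $e\in\R^d$, and $g\in C(\R^d)$. If $W\in C(\R^d)$ satisfies $-\Tr[AD^2W]+e\cdot DW\le g$ in the viscosity sense, then it does so in the sense of distributions.}

In particular, suppose that $W$ is continuous and $H(DW)\le0$ in the viscosity sense. Then its mollifications have gradients in $\Gamma$, and so
\begin{equation}\label{e.support}
W(\xi)-W(\zeta)\le\delta_\Gamma(\xi-\zeta)\le m|\xi-\zeta|\qquad\text{for all }\xi,\zeta\in\R^d.
\end{equation}

\subsection{Smooth subsolutions}

\begin{proof}[Proof of Lemma \ref{l.key}]
(i) Let $W$ be a continuous subsolution, and let $w=W*\rho$, where $\rho$ is a smooth, even, compactly supported probability density. Then $Dw\in\Gamma$, and $D^2w$ is bounded because $W$ is Lipschitz. By the fact above, $\frac12\Tr[\alpha\alpha^\T D^2w]\ge\nu-f*\rho$. Since $f$ is a quadratic form, $f*\rho=f+\int f\rho$. Hence $a\ge\inf F[w]\ge\nu-\int f\rho$, and we let $\rho$ concentrate at the origin.

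(ii) Choose $w_0\in\Wc$ with $\inf F[w_0]>\nu$. Since $H(0)<0$, there is $\kappa_0>0$ such that $H(q)\le-\kappa_0$ for $|q|\le\kappa_0$. For $t\in(0,1)$, set
$$
w_t(\xi):=\frac{1-t}{t}\arctan\big(t\,w_0(\xi)\big)-t\kappa_0\sqrt{1+|\xi|^2}.
$$
Then $w_t\le\pi/(2t)-t\kappa_0|\xi|$, and
$$
Dw_t=(1-t)\,\frac{Dw_0}{1+t^2w_0^2}+t\,\frac{-\kappa_0\,\xi}{\sqrt{1+|\xi|^2}} .
$$
The first fraction belongs to $\Gamma$, and the second has norm at most $\kappa_0$. As $H$ is convex, $H(Dw_t)\le-t\kappa_0$. Finally,
$$
D^2w_t=\frac{1-t}{1+t^2w_0^2}\,D^2w_0+O(t)\qquad\text{uniformly on }\R^d.
$$
So $D^2w_t$ is bounded uniformly in $t$, and converges locally uniformly to $D^2w_0$ as $t\to0$. Since $f\to\infty$ at infinity, $F[w_t]\ge\nu$ outside a ball that does not depend on $t$. The same inequality holds on this ball for small $t$, and we take $w=w_t$.
\end{proof}

\subsection{Uniqueness and existence}

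\begin{proof}[Proof of Theorem \ref{t.cell}]
{\bf Step 1:} Let $W$ be a continuous solution of \eqref{e.cell} which is bounded from below. By Lemma \ref{l.key}(i), $\nu\le a$. Suppose that $\nu<\nu'<a$, and let $w$ be given by Lemma \ref{l.key}(ii) for $\nu'$. Then $W-w$ tends to $+\infty$ at infinity, and so has a minimum at some $\xi$. Since $H(Dw(\xi))<0$, the supersolution property gives $\nu\ge F[w](\xi)\ge\nu'$, a contradiction. Thus $\nu=a$.

\medskip
{\bf Step 2:} For $\gamma\in(0,1]$, let $w^\gamma$ be the supremum of all continuous subsolutions of
\begin{equation}\label{e.disc}
\max\{\gamma W-F[W]\ ,\ H(DW)\}=0\qquad\text{in }\R^d.
\end{equation}
The zero function is one of them. Any such $W$ satisfies \eqref{e.support}, so $W-|\cdot|^2$ has a global maximum at some $\zeta$. There $2\zeta\in\Gamma$, and
$$
\gamma W(0)\le\gamma W(\zeta)\le f(\zeta)+\Tr[\alpha\alpha^\T]\le\nu_0:=\max_{|\xi|\le m}f(\xi)+\Tr[\alpha\alpha^\T].
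$$
Hence $w^\gamma$ is finite, satisfies \eqref{e.support}, and $0\le\gamma w^\gamma(0)\le\nu_0$. By Perron's method, the maximal subsolution $w^\gamma$ is a solution of \eqref{e.disc}; see \cite[Lemmas 4.2 and 4.4]{cil}.

\medskip
{\bf Step 3:} Choose $R$ such that $f(\xi)\ge\nu_0+m|\xi|$ for $|\xi|\ge R$. For $q\in\Gamma$, the affine function $g(\xi):=w^\gamma(0)+q\cdot\xi-2mR-1$ is a subsolution of \eqref{e.disc} on $\{|\xi|>R\}$, and $g<w^\gamma$ on $\{|\xi|\le R\}$. So $\max\{w^\gamma,g\}$ is a subsolution on $\R^d$, and $g\le w^\gamma$ by maximality. Taking the supremum over $q$ and using \eqref{e.support}, we get
$$
\delta_\Gamma-2mR-1\le w^\gamma-w^\gamma(0)\le\delta_\Gamma .
$$
Along a sequence $\gamma\to0$, we have $\gamma w^\gamma(0)\to\nu\in[0,\nu_0]$, and $w^\gamma-w^\gamma(0)$ converges locally uniformly to a Lipschitz function $w$ with the same bounds. By the stability of viscosity solutions, $w$ solves \eqref{e.cell}. It is bounded from below, so $\nu=a$ by Step 1.
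\end{proof}

\begin{thebibliography}{99}

\bibitem{ams} A. Altarovici, J. Muhle-Karbe and H. M. Soner, Asymptotics for fixed transaction costs, \emph{Finance Stoch.} 19 (2015), 363--414.

\bibitem{as} S. N. Armstrong and P. E. Souganidis, Stochastic homogenization of Hamilton--Jacobi and degenerate Bellman equations in unbounded environments, \emph{J. Math. Pures Appl.} 97 (2012), 460--504.

\bibitem{bp} G. Barles and B. Perthame, Discontinuous solutions of deterministic optimal stopping time problems, \emph{RAIRO Mod\'el. Math. Anal. Num\'er.} 21 (1987), 557--579.

\bibitem{bce} E. Bayraktar, T. Cay\'e and I. Ekren, Asymptotics for small nonlinear price impact: a PDE approach to the multidimensional case, arXiv:1811.06650.

\bibitem{bms} B. Bouchard, L. Moreau and H. M. Soner, Hedging under an expected loss constraint with small transaction costs, \emph{SIAM J. Financial Math.} 7 (2016), 508--551.

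\bibitem{crt} J. Cai, M. Rosenbaum and P. Tankov, Asymptotic lower bounds for optimal tracking: a linear programming approach, arXiv:1510.04295.

\bibitem{cil} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.

\bibitem{dn} M. H. A. Davis and A. R. Norman, Portfolio selection with transaction costs, \emph{Math. Oper. Res.} 15 (1990), 676--713.

\bibitem{ev} L. C. Evans, The perturbed test function method for viscosity solutions of nonlinear PDE, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989), 359--375.

\bibitem{hy} R. Hynd, The eigenvalue problem of singular ergodic control, \emph{Comm. Pure Appl. Math.} 65 (2012), 649--682; arXiv:1102.1110.

\bibitem{is} H. Ishii, On the equivalence of two notions of weak solutions, viscosity solutions and distribution solutions, \emph{Funkcial. Ekvac.} 38 (1995), 101--120.

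\bibitem{js} K. Jane\v{c}ek and S. E. Shreve, Asymptotic analysis for optimal investment and consumption with transaction costs, \emph{Finance Stoch.} 8 (2004), 181--206.

\bibitem{ks} Y. Kabanov and M. Safarian, \emph{Markets with Transaction Costs: Mathematical Theory}, Springer, 2009.

\bibitem{ls} P.-L. Lions and P. E. Souganidis, Homogenization of ``viscous'' Hamilton--Jacobi equations in stationary ergodic media, \emph{Comm. Partial Differential Equations} 30 (2005), 335--375.

\bibitem{mc} M. J. P. Magill and G. M. Constantinides, Portfolio selection with transactions costs, \emph{J. Econom. Theory} 13 (1976), 245--263.

\bibitem{ns} T. Nguyen and A. Siconolfi, Singularly perturbed control systems with noncompact fast variable, arXiv:1507.02176.

\bibitem{pr} D. Possama\"i and G. Royer, General indifference pricing with small transaction costs, arXiv:1401.3261.

\bibitem{pst} D. Possama\"i, H. M. Soner and N. Touzi, Homogenization and asymptotics for small transaction costs: the multidimensional case, \emph{Comm. Partial Differential Equations} 40 (2015), 2005--2046. Section numbers refer to arXiv:1212.6275.

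\bibitem{ss} S. E. Shreve and H. M. Soner, Optimal investment and consumption with transaction costs, \emph{Ann. Appl. Probab.} 4 (1994), 609--692.

\bibitem{st} H. M. Soner and N. Touzi, Homogenization and asymptotics for small transaction costs, \emph{SIAM J. Control Optim.} 51 (2013), 2893--2921; arXiv:1202.6131.

\end{thebibliography}

\end{document}
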